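\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theomain}{Theorem}

\DeclareMathOperator{\ricc}{Ricc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ab}{\bar{A}}
\numberwithin{equation}{section}

\begin{document}

\title{The exact range of robustness of regularised Kalman-Bucy semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regularised ensemble Kalman-Bucy filter computes its gain from a modified covariance $\pi(Q)$. Bishop, Del Moral and Pathiraja bounded the resulting bias, uniformly in time, when $\pi-id$ is bounded and small and the model is observable. We allow detectable models and perturbations that grow with $Q$. If the gain has relative error $\kappa$ and absolute error $\delta$ in the metric of $Q$, then the covariance bias is $O(\kappa^2+\delta^2)$, uniformly in time and from every initial condition, whenever $\kappa<1$ and $\kappa^2h+\delta^2<2\alpha$. Here $h/2$ is the information rate of the filter and $\alpha$ is the decay rate of its unobservable modes. For an unstable signal this condition is also necessary. We find the optimal leading constant, the exact worst case over bounded perturbations of any size, and sharp estimates for the mean. We also show that arbitrarily mild localisation can make an observable filter diverge, and we characterise the scalar sensors for which this can occur.
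\end{abstract}

\section{Introduction}

This article determines how far the gain of a Kalman-Bucy filter can be distorted before its covariance stops tracking the Riccati flow. The question comes from the ensemble Kalman filter ({\tt EnKF}), whose sample covariance is usually inflated, shrunk or localised before it enters the gain. With an infinite ensemble, the only error left is the bias due to this regularisation.

Bishop, Del Moral and Pathiraja \cite[Theorem 1]{BDP} bounded this bias uniformly in time. They take an observable and controllable model and a regularisation map within a small uniform distance $\epsilon$ of the identity. Under further regularity conditions they obtain errors of order $\epsilon$ for the covariance and $\epsilon\sqrt n$ for the $2n$-th moments of the mean. However, multiplicative inflation, shrinkage and Schur product localisation are all at \emph{infinite} uniform distance from the identity. For this reason shrinkage is switched off on large matrices in \cite[Section 4.4]{BDP}.

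Later work has gone in other directions. Misspecified model matrices are treated in \cite{BD18}, and additive disturbances of the Riccati equation in \cite{BJ}. Time-uniform fluctuation estimates for finite ensembles are given in \cite{BD23,DNR}, and the unregularised mean field filter is studied under detectability in \cite{HPS}. Localisation is analysed for complete observations in \cite{dWT}. In discrete time, \cite{CSW} bounds the localisation bias linearly in the coupling strength of a weakly coupled system. The classical gain margins of \cite{SA} concern a constant gain designed from the nominal model. Here the gain is a function of the perturbed covariance, so errors feed back into it.

We extend the theorem of \cite{BDP} to perturbations that grow with the covariance, and we identify the range of sizes in which it holds. The main tool is the balance equation for the log-determinant of the covariance. For the optimal filter this balance is classical \cite{MN}. For a regularised filter we show that it yields a closed inequality, which needs no smallness assumption.

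{\small\setcounter{tocdepth}{2}\tableofcontents}

\subsection{Kalman-Bucy diffusions}

The signal $X_t\in\RR^r$ and the observation $Y_t$ solve
$$
dX_t=AX_t\,dt+R^{1/2}dW_t,\qquad dY_t=CX_t\,dt+\Sigma^{1/2}dV_t,
$$
where $W,V$ are independent Brownian motions, independent of $X_0$. As in \cite{BDP}, $R$ and $\Sigma$ are positive definite. We assume $C\neq0$ and put $S:=C'\Sigma^{-1}C$ and $\Fa_t:=\sigma(Y_s,\,s\le t)$. Let $\phi_t(Q)$ be the flow, started at $Q\ge0$, of the Riccati equation with drift
$$
\ricc(M):=AM+MA'+R-MSM.
$$
The Kalman-Bucy filter $\psi_t=\psi_t(x,Q)$ solves
\begin{equation}\label{filter}
d\psi_t=A\psi_t\,dt+\phi_t(Q)\,C'\Sigma^{-1}(dY_t-C\psi_t\,dt),\qquad \psi_0=x.
\end{equation}
If $X_0\sim N(x,Q)$, then the law of $X_t$ given $\Fa_t$ is $\eta_t:=N(\psi_t,\phi_t(Q))$.

\subsection{Bounded and relative perturbations}

A \emph{regularisation} is a family $\pi=(\pi_t)_{t\geq0}$ of maps from positive semi-definite to symmetric matrices. We require $\pi_t(M)S$ to be Borel in $t$, continuous in $M$, and bounded on bounded sets. The regularised covariance solves
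\begin{equation}\label{piricc}
\partial_tQ_t=(A-K_tS)Q_t+Q_t(A-K_tS)'+R+K_tSK_t=\ricc(Q_t)+\Gamma_t,
\end{equation}
with
$$
K_t:=\pi_t(Q_t),\qquad \Delta_t:=K_t-Q_t,\qquad \Gamma_t:=\Delta_tS\Delta_t\geq0.
$$
Local solutions exist by Carath\'eodory's theorem, after composing $\pi_t$ with the projection onto the positive cone. The first form of (\ref{piricc}) shows that they are positive definite for $t>0$. We write $\phi^\pi_t(Q)$ for any maximal solution started at $Q$. It is unique if $\pi$ is locally Lipschitz, and our bounds hold for every solution otherwise.

The regularised filter $\psi^\pi_t$ solves (\ref{filter}) with $K_t$ in place of $\phi_t(Q)$. The measure $\eta^\pi_t:=N(\psi^\pi_t,\phi^\pi_t(Q))$ is the conditional law of the McKean-Vlasov diffusion associated with the regularised {\tt EnKF} \cite[Section 1.2]{BDP}.

We use two classes of regularisations. The first is the uniform ball
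$$
B(\epsilon):=\{\pi\,:\,\|\pi_t(M)-M\|\le\epsilon\ \text{ for all } t,M\},
$$
which contains the balls of \cite{BDP}. The second class, $\Pi(\kappa,\delta)$, consists of those $\pi$ for which $\Delta=\pi_t(M)-M$ satisfies
\begin{equation}\label{class}
\tr\left(S\Delta M^{-1}\Delta\right)\ \le\ \kappa^2\tr(SM)+\delta^2\qquad\text{for all $t\ge0$ and $M>0$.}
\end{equation}
The left side is $\|M^{-1/2}\Delta C'\Sigma^{-1/2}\|_F^2$, the squared error of the gain in the metric of $M$. The squared size of the exact gain in this metric is $\tr(SM)$. So $\kappa$ is a relative error and $\delta$ an absolute one, and neither depends on the choice of coordinates.

For example, $(1-\kappa)M\le\pi_t(M)\le(1+\kappa)M$ implies $\Delta M^{-1}\Delta\le\kappa^2M$, and hence $\pi\in\Pi(\kappa,0)$. A map in $B(\epsilon)$ satisfies (\ref{class}) on $\{M\ge q\,Id\}$ with $\kappa=0$ and $\delta^2=\epsilon^2\tr(S)/q$. Our proofs use (\ref{class}) only at $M=Q_t$, and $\inf_t\lambda_{min}(Q_t)$ has a positive lower bound independent of $\pi$ when $Q>0$. Thus the results for $\Pi(\kappa,\delta)$ also cover bounded maps.

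\subsection{Notation}

We write $\SB_r$ and $\SB_r^+$ for the symmetric and the positive semi-definite matrices, with the Loewner order. A prime denotes transposition, $\|\cdot\|$ the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, and $\odot$ the entrywise product. Relative entropy is denoted by $\Ent$. When $\pi$ and $Q$ are fixed we abbreviate
$$
\phi_t:=\phi_t(Q),\qquad Q_t:=\phi^\pi_t(Q),\qquad D_t:=Q_t-\phi_t.
$$

Let $\Na:=\bigcap_{k\ge0}\ker(CA^k)$ be the unobservable subspace. It is invariant under $A$. Put
$$
\alpha:=-\max\{\mathrm{Re}\,\lambda\,:\,\lambda\in\mathrm{Spec}(A|_\Na)\},\qquad \alpha:=\infty\ \text{ if }\Na=\{0\}.
$$
The pair $(A,C)$ is observable if $\alpha=\infty$ and detectable if $\alpha>0$. In the detectable case $\ricc$ has a unique positive definite zero $P$, and we set
$$
\Ab:=A-PS,\qquad h:=\tr(SP)>0.
$$
By Duncan's formula \cite{Duncan}, the mutual information of signal and observation on $[0,t]$ is $\frac12\int_0^t\tr(S\phi_s)\,ds$. So $h/2$ is the stationary information rate.

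\subsection{Statement of the main results}

\begin{theomain}\label{T1}
Assume that $(A,C)$ is detectable.
\begin{itemize}
\item[(i)] Let $\kappa_0,\delta_0\geq 0$ satisfy
\begin{equation}\label{range}
\kappa_0<1\qquad\text{and}\qquad \kappa_0^2\,h+\delta_0^2<2\alpha.
\end{equation}
For all $\kappa\le\kappa_0$, $\delta\le\delta_0$, $\pi\in\Pi(\kappa,\delta)$ and $Q\in\SB_r^+$, the flow exists for all $t\geq 0$, and
$$
\phi_t(Q)\le\phi^\pi_t(Q)\le\left[1+c_Q(\kappa^2+\delta^2)\right]\phi_t(Q),\qquad
\limsup_{t\to\infty}\|\phi^\pi_t(Q)-P\|\le c\,(\kappa^2+\delta^2).
$$
The constant $c$ depends only on the model and on $(\kappa_0,\delta_0)$, and $c_Q$ depends in addition on $\|Q\|$.
\item[(ii)] Suppose that $\kappa>1$, or that $\kappa^2h+\delta^2\ge2\alpha$, or that $\kappa=1$ and $A$ is not Hurwitz. Then $\phi^\pi_t(Q)$ is unbounded for some $Q>0$ and some $\pi\in\Pi(\kappa,\delta)$ with values in $\SB_r^+$.
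\item[(iii)] Put $\Ga:=\int_0^\infty e^{\Ab t}Pe^{\Ab't}dt$. As $\sigma^2:=\kappa^2h+\delta^2$ tends to $0$,
$$
\sup_{\pi\in\Pi(\kappa,\delta)}\ \sup_{t\ge0}\|\phi^\pi_t(P)-P\|=\sigma^2\|\Ga\|+O(\sigma^4).
$$
\end{itemize}
\end{theomain}

Since $\phi_t(Q)$ is bounded, (i) gives $\sup_t\|\phi^\pi_t(Q)-\phi_t(Q)\|=O(\kappa^2+\delta^2)$. For the observable models of \cite{BDP}, every relative error below one and every absolute error is allowed. If $A$ is not Hurwitz, condition (\ref{range}) is necessary and sufficient. The only case left open is $\kappa=1$ with $A$ Hurwitz. There the flows can be bounded: when $r=1$ and $\delta=0$ we have $\partial_tQ_t\le2AQ_t+R$. Part (i) is proved in Sections \ref{s-entropy} and \ref{s-robust}, and parts (ii) and (iii) in Section \ref{s-sharp}.

For uniform balls the worst case can be computed exactly. Let $\phi^\epsilon_t$ be the Riccati flow with $R$ replaced by $R+\epsilon^2\|S\|Id$.

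\begin{theomain}\label{T2}
For any $(A,C)$, $\epsilon>0$, $\pi\in B(\epsilon)$, $Q\in\SB_r^+$ and $t\ge0$ we have
\begin{equation}\label{envelope}
\phi_t(Q)\le\phi^\pi_t(Q)\le\phi^\epsilon_t(Q)\le\left(1+\epsilon^2\|S\|\|R^{-1}\|\right)\phi_t(Q).
\end{equation}
Moreover $\max_{\pi\in B(\epsilon)}v'\phi^\pi_t(Q)v=v'\phi^\epsilon_t(Q)v$ for every $v\in\RR^r$. Consequently
$$
\max_{\pi\in B(\epsilon)}\|\phi^\pi_t(Q)-\phi_t(Q)\|=\|\phi^\epsilon_t(Q)-\phi_t(Q)\|,
$$
and this quantity is bounded in $t$ if and only if $(A,C)$ is detectable.
\end{theomain}

Comparison with an inflated Riccati flow is already used in \cite[Theorem 2.4]{BDP}, and the rate $\epsilon^2$ for small $\epsilon$ is implicit in Theorem 2.6 and explicit in the examples of that article. Theorem \ref{T2} adds the whole range of $\epsilon$, an explicit constant, and the exactness of the envelope. The extremal maps in Theorems \ref{T1}(iii) and \ref{T2} depend on time. Theorem \ref{T2} is proved in Section \ref{s-uniform}.

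The next result, proved in Section \ref{s-flows}, transfers these estimates to the filters.

\begin{theomain}\label{T3}
\begin{itemize}
\item[(i)] If $X_0\sim N(x,Q)$, then $\psi^\pi_t-\psi_t\sim N(0,D_t)$ as long as $\phi^\pi_t(Q)$ exists. For $t>0$ and every integer $n\ge1$,
$$
\sqrt{n\|D_t\|/e}\le\EE\left[\|\psi^\pi_t-\psi_t\|^{2n}\right]^{\frac1{2n}}\le\sqrt{n\tr D_t},\qquad
\EE\,\Ent(\eta_t\,|\,\eta^\pi_t)=\tfrac12\log\det(\phi_t^{-1}Q_t).
$$
\item[(ii)] Let $(A,C)$ be detectable and $X_0$ arbitrary. Put $\gamma=\kappa+\delta$ in the setting of Theorem \ref{T1}(i), or $\gamma=\epsilon$ if $\pi\in B(\epsilon)$ with $\epsilon\le\epsilon_0<\infty$. Then for all $t\geq0$ and $n\geq1$,
$$
\EE\left[\|\psi^\pi_t-\psi_t\|^{2n}\,|\,X_0\right]^{\frac1{2n}}\le c\,\gamma\left(\sqrt n+e^{-\lambda t/2}\|X_0-x\|\right).
$$
The constants $c,\lambda>0$ depend only on the model, on $\|Q\|$, and on $(\kappa_0,\delta_0)$ or $\epsilon_0$. The estimate remains valid when $\pi$ depends on the observations, provided it lies in the given class for each path and $K_tS$ is progressively measurable.
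\end{itemize}
\end{theomain}

One would like to replace (\ref{class}) by $\|\pi(M)-M\|\le\kappa\|M\|$, since this would cover every mild localisation mask. Our last theorem shows that this is impossible for any $\kappa>0$, and says when a linear regularisation is safe.

\begin{theomain}\label{T4}
Fix $C,\Sigma,R$ and a linear map $T:\SB_r\to\SB_r$, and put $\pi_a:=(1-a)\,id+aT$.
\begin{itemize}
\item[(i)] Suppose that $MS=0$ implies $T(M)S=0$. For every $A$ with $(A,C)$ detectable there is $a_0>0$ such that $\sup_t\|\phi^{\pi_a}_t(Q)-\phi_t(Q)\|\le c_Q\,a^2$ for all $a\in[0,a_0]$ and all $Q\in\SB_r^+$.
\item[(ii)] Suppose that, for some $w\in\ker S$, the form $T(ww')$ is positive definite on the range of $S$. Then there are a matrix $A$ with $(A,C)$ observable and $a_0>0$ with the following property: for every $a\in\,]0,a_0]$ there is $Q>0$ such that $\|\phi^{\pi_a}_t(Q)\|\ge e^t$ for all $t\geq 0$.
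\end{itemize}
If $S$ has rank one and $T(\SB_r^+)\subset\SB_r^+$, then exactly one of the two hypotheses holds.
\end{theomain}

The proof is in Section \ref{s-local}. For sensors of higher rank the two cases are not exhaustive, and we do not classify the remaining maps. We also do not treat finite ensembles, or the perturbations of $(A,R,S)$ that are not of the form (\ref{piricc}), for which see \cite{BDP,BD18}.

\subsection{Some background results}

We quote one classical fact \cite{KS,Wonham}. If $R>0$ and $(A,C)$ is detectable, then $\ricc$ has a unique zero $P$ in $\SB_r^+$, it is positive definite, $\Ab$ is Hurwitz, and $\phi_t(Q)\to P$ for every $Q\in\SB_r^+$.

We also use two elementary identities. If $M\ge0$ has its range in $\Na$, then $Se^{At}M=0$, and so
\begin{equation}\label{hidden}
\phi_t(Q+M)=\phi_t(Q)+e^{At}Me^{A't}.
\end{equation}
Next, suppose that $\partial_tM=\ricc(M)+\Gamma$ and $\partial_tN=\ricc(N)+\widetilde\Gamma$. Then $D=M-N$ satisfies
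\begin{align}
\partial_tD&=(A-MS)D+D(A-MS)'+DSD+\Gamma-\widetilde\Gamma\label{d1}\\
&=(A-NS)D+D(A-NS)'-DSD+\Gamma-\widetilde\Gamma.\label{d2}
\end{align}
Variation of constants in (\ref{d1}) gives the usual \emph{comparison principle}: if $D_0\ge0$ and $\Gamma\ge\widetilde\Gamma$, then $D_t\ge0$. In particular $\phi_t$ is monotone, $\phi_t(0)$ increases with $t$, and
\begin{equation}\label{lower}
Q_t\ge\phi_t(Q)\quad\text{for } t\ge0,\qquad \phi_t(Q)\ge\phi_1(0)>0\quad\text{for } t\ge1.
\end{equation}
In the detectable case, (\ref{d2}) with $N=P$ gives
\begin{equation}\label{upper}
\phi_t(Q)\le P+e^{\Ab t}Qe^{\Ab't}.
\end{equation}

\section{Riccati semigroups}

\subsection{Bounded perturbations}\label{s-uniform}

\begin{lem}\label{scaling}
If $0\le\Gamma_s\le\theta R$ on $[0,t]$, then $\phi_t\le Q_t\le(1+\theta)\phi_t$.
\end{lem}

\begin{proof}
The matrix $M_s=(1+\theta)\phi_s$ solves $\partial_sM=\ricc(M)+\theta R+\theta(1+\theta)\phi_sS\phi_s$, and $M_0\ge Q$. Apply the comparison principle.
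\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\pi\in B(\epsilon)$ we have $\Gamma_s\le\epsilon^2\|S\|Id\le\epsilon^2\|S\|\|R^{-1}\|R$. Comparison and Lemma \ref{scaling} give (\ref{envelope}), and hence global existence.

Fix $t$ and $v\ne0$, and solve $\partial_sy_s=-(A-\phi^\epsilon_s(Q)S)'y_s$ with $y_t=v$. Let $u$ be a unit vector with $Su=\|S\|u$. Let $O_s$ be the Householder reflection taking $y_s$ to $\|y_s\|u$, or the identity if these vectors coincide. Then $\pi_s(M):=M+\epsilon O_s$ belongs to $B(\epsilon)$, and
$$
y_s'\Gamma_sy_s=\epsilon^2\|S\|\|y_s\|^2.
$$
Put $N_s:=\phi^\epsilon_s(Q)-Q_s\ge0$. By (\ref{d1}),
$$
\partial_s(y_s'N_sy_s)=y_s'N_sSN_sy_s\le\|S\|\|N_s\|\;y_s'N_sy_s.
$$
Since $N_0=0$, Gronwall's lemma gives $v'N_tv=0$. The formula for the norm follows by taking for $v$ a top eigenvector of $\phi^\epsilon_t(Q)-\phi_t(Q)$.

In the detectable case the error is bounded by (\ref{envelope}) and (\ref{upper}). Otherwise there is a unit vector $w\in\Na$ with $\inf_{s\geq0}\|e^{As}w\|>0$. The transition matrices $E_{s,t}$ of $A-\phi^\epsilon_s(Q)S$ satisfy $E_{s,t}w=e^{A(t-s)}w$. By (\ref{d1}),
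$$
\tr\left(\phi^\epsilon_t(Q)-\phi_t(Q)\right)\ge\epsilon^2\|S\|\int_0^t\|E_{s,t}\|_F^2\,ds\ge\epsilon^2\|S\|\int_0^t\|e^{As}w\|^2ds\longrightarrow\infty.\qedhere
$$
\end{proof}

The map $M+\min(\epsilon,\lambda_{min}(M))\,O_s$ takes values in $\SB_r^+$. It produces the same extremal trajectory whenever $\epsilon\le\min_{s\le t}\lambda_{min}(\phi_s)$.

\subsection{An entropy inequality}\label{s-entropy}

The following estimate needs no assumption on $(A,C)$, and its constants are universal.

\begin{prop}\label{entropy}
Let $\kappa\le1$, $\pi\in\Pi(\kappa,\delta)$ and $Q\in\SB_r^+$. Then $Q_t$ exists for all times, and for $t>0$,
\begin{equation}\label{ent}
\log\det(\phi_t^{-1}Q_t)+(1-\kappa^2)\int_0^t\tr(SD_s)\,ds\ \le\ I_t:=\kappa^2\int_0^t\tr(S\phi_s)\,ds+\delta^2t.
\end{equation}
In particular $Q_t\le e^{I_t}\phi_t$.
\end{prop}

\begin{proof}
Suppose first that $Q>0$. From (\ref{piricc}),
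$$
\partial_t\log\det Q_t=2\tr A+\tr(RQ_t^{-1})-\tr(SQ_t)+\tr(Q_t^{-1}\Gamma_t).
$$
Subtract the same identity for $\phi_t$, in which the last term is absent. We have $Q_t^{-1}\le\phi_t^{-1}$ by (\ref{lower}), and (\ref{class}) reads
\begin{equation}\label{class2}
\tr(Q_t^{-1}\Gamma_t)\le\kappa^2\tr(SQ_t)+\delta^2.
\end{equation}
Hence
$$
\partial_t\log\det(\phi_t^{-1}Q_t)\le-(1-\kappa^2)\tr(SD_t)+\kappa^2\tr(S\phi_t)+\delta^2,
$$
which integrates to (\ref{ent}). If $Q$ is singular, start from $Q_s>0$ at time $s$ and let $s\downarrow0$.

All eigenvalues of $\phi_t^{-1}Q_t$ are at least one, so the largest is at most the determinant. Thus $Q_t\le e^{I_t}\phi_t$, which excludes explosion.
\end{proof}

By Theorem \ref{T3}(i), the two terms on the left of (\ref{ent}) are twice the expected relative entropy and $1-\kappa^2$ times the cumulative excess error in predicting the observations. For $\delta=0$ the latter error is at most $\kappa^2/(1-\kappa^2)$ times the optimal one. This factor is sharp. Indeed, for $r=1$, $A>0$, $S=1$ and $\pi=(1+\kappa)\,id$, the fixed points of $\phi^\pi_t$ and $\phi_t$ tend to $2A/(1-\kappa^2)$ and $2A$ as $R\downarrow0$.

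\subsection{The robustness theorem}\label{s-robust}

The bound $e^{I_t}$ grows with $t$. We first control the observable part of the covariance, and then apply Proposition \ref{entropy} on windows of fixed length. In an orthonormal basis adapted to $\Na^\perp\oplus\Na$,
$$
A=\begin{pmatrix}A_1&0\\A_{21}&A_2\end{pmatrix},\qquad S=\begin{pmatrix}S_1&0\\0&0\end{pmatrix},\qquad
\Oa_u:=\int_0^ue^{A_1'v}S_1e^{A_1v}dv>0\quad\text{for }u>0.
$$

\begin{lem}\label{block}
For $\kappa<1$ and $\delta<\infty$ there is $m_1<\infty$ such that $\|(Q_t)_{11}\|\le m_1$ for all $t\ge2$, all $\pi\in\Pi(\kappa,\delta)$ and all $Q\in\SB_r^+$.
\end{lem}

\begin{proof}
Put $M_t:=(Q_t)_{11}$ and $\ell_t:=\log\det M_t$. Then $\tr(SQ_t)=\tr(S_1M_t)$ and
$$
\partial_tM_t=A_1M_t+M_tA_1'-M_tS_1M_t+R_{11}+(\Gamma_t)_{11}.
$$
Since $Q_t^{-1}\ge\diag(M_t^{-1},0)$, we have $\tr(M_t^{-1}(\Gamma_t)_{11})\le\tr(Q_t^{-1}\Gamma_t)$. With (\ref{class2}) and (\ref{lower}) this gives
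\begin{equation}\label{ell}
\partial_t\ell_t\le c_1-(1-\kappa^2)\tr(S_1M_t)\qquad\text{for }t\ge1.
\end{equation}
Here and below the constants do not depend on $Q$ or $\pi$.

Comparison with the equation without the source $R_{11}+\Gamma_{11}$ yields
$$
M_{s+u}\ge e^{A_1u}(M_s^{-1}+\Oa_u)^{-1}e^{A_1'u},\quad\text{so that}\quad
\tr(S_1M_{s+u})\ge\partial_u\log\det(M_s^{-1}+\Oa_u).
$$
Therefore
$$
\int_0^\tau\tr(S_1M_{s+u})\,du\ge\ell_s+\log\det(M_s^{-1}+\Oa_\tau)\ge\ell_s+\log\det\Oa_\tau.
$$
The function $\det\Oa_\tau$ is analytic and positive for $\tau>0$, so on $]0,1]$ it exceeds a constant times a power of $\tau$. Integrating (\ref{ell}), we obtain
$$
\ell_{s+\tau}\le\kappa^2\ell_s+c_2\left(1+\log(1/\tau)\right)\qquad\text{for }s\ge1,\quad 0<\tau\le1.
$$
Fix $t\ge2$ and put $t_k:=t-1+2^{-k}$. Then $\ell_{t_k}\le\kappa^2\ell_{t_{k+1}}+c_2(k+2)$. As $\ell_{t_k}$ tends to the finite limit $\ell_{t-1}$, iteration gives
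$$
\ell_t\le c_2\sum_{k\ge0}(k+2)\kappa^{2k}<\infty.
$$
The eigenvalues of $M_t$ are bounded below by (\ref{lower}), so the bound on their product bounds each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Note that $\Pi(\kappa,\delta)\subset\Pi(\kappa_0,\delta_0)$, and let $m_1$ be the constant of Lemma \ref{block} for the larger class. We claim that
\begin{equation}\label{absorb}
\|Q_t\|\le c\left(1+e^{-\lambda t}\|Q_2\|\right)\qquad\text{for }t\ge2,
\end{equation}
with $c,\lambda>0$ independent of $Q$ and $\pi$. If $\Na=\{0\}$, this follows at once from the lemma.

Otherwise, let $t\ge2$ and $M_\star:=\diag(2m_1Id,0)$. Since $Q_t\le M_\star+\diag(0,2(Q_t)_{22})$, monotonicity and (\ref{hidden}) give
$$
\phi_u(Q_t)\le\phi_u(M_\star)+\diag\left(0,\,2e^{A_2u}(Q_t)_{22}\,e^{A_2'u}\right).
$$
The last term is annihilated by $S$. Applying (\ref{upper}) to $M_\star$, we find for all $u\ge0$ that
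$$
\|\phi_u(Q_t)\|\le c+2\|e^{A_2u}\|^2\|Q_t\|,\qquad \int_0^u\tr(S\phi_v(Q_t))\,dv\le hu+c.
$$
Proposition \ref{entropy}, started at time $t$, now yields
\begin{equation}\label{window}
\|Q_{t+u}\|\le c\,e^{(\kappa_0^2h+\delta_0^2)u}\left(1+\|e^{A_2u}\|^2\|Q_t\|\right),
\end{equation}
with $c$ independent of $t$, $u$, $Q$ and $\pi$. We have $\|e^{A_2u}\|^2=e^{-2\alpha u+o(u)}$. By (\ref{range}) there is $u_0>0$ for which the coefficient of $\|Q_t\|$ in (\ref{window}) is at most $1/2$. Iterate with step $u_0$, and use (\ref{window}) with $u\le u_0$ between steps. This proves (\ref{absorb}).

On $[0,2]$, Proposition \ref{entropy} and (\ref{upper}) bound $\|Q_t\|$ in terms of $\|Q\|$. So $m:=\sup_t\|Q_t\|$ is bounded in terms of $\|Q\|$. Any $\Gamma\ge0$ satisfies $\Gamma\le\tr(Q_t^{-1}\Gamma)\,Q_t$, and hence
\begin{equation}\label{gam}
\Gamma_t\le\left(\kappa^2\tr(SQ_t)+\delta^2\right)Q_t\le\left(\kappa^2m\tr S+\delta^2\right)m\,\|R^{-1}\|\,R.
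\end{equation}
Lemma \ref{scaling} gives the first estimate of the theorem.

By (\ref{absorb}), after some time $t_1$ we may replace $m$ in (\ref{gam}) by a constant independent of $Q$. Apply Lemma \ref{scaling} from time $t_1$ and use $\phi_{t-t_1}(Q_{t_1})\to P$ to obtain the second estimate.
\end{proof}

\subsection{Extremal perturbations}\label{s-sharp}

The whole allowance in (\ref{class}) can be spent in any one direction.

\begin{lem}\label{realise}
For each $w\ne0$ there is a map $\pi^w:\SB_r^+\to\SB_r^+$ that satisfies (\ref{class}) and for which $\Delta=\pi^w(M)-M$ obeys
\begin{equation}\label{rank1}
\Delta S\Delta=\left(\kappa^2\tr(SM)+\delta^2\right)\frac{ww'}{w'M^{-1}w}\qquad\text{for all }M\ge P.
\end{equation}
For any continuous path $w_t\neq0$, the family $(\pi^{w_t})$ belongs to $\Pi(\kappa,\delta)$.
\end{lem}

\begin{proof}
Put $\pi^w(M)=M$ for singular $M$. For $M>0$ let
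$$
g:=\min\left(1,\frac{\lambda_{min}(M)}{\lambda_{min}(P)}\right)\left(\frac{\kappa^2\tr(SM)+\delta^2}{w'M^{-1}w}\right)^{1/2}.
$$
Fix $b$ with $b'Sb=1$, and define
$$
\pi^w(M):=\begin{cases}M+g\,(w'Sw)^{-1/2}\,ww'&\text{if }Sw\ne0,\\[2pt]
(Id+g\,wb'M^{-1})\,M\,(Id+g\,wb'M^{-1})'&\text{if }Sw=0.\end{cases}
$$
In the second case $\Delta S=g\,wb'S$. In both cases $\Delta S\Delta=g^2ww'$, which gives (\ref{class}) and (\ref{rank1}). Since $\|w\|^2\le\|M\|\,w'M^{-1}w$, the matrix $\Delta S$ is locally bounded uniformly in $w$, and it vanishes as $M$ becomes singular. It is locally Lipschitz on $\{M>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
If $\kappa>1$, take $\pi=(1+\kappa)\,id$. The inverse $N_t=Q_t^{-1}$ solves
$$
\partial_tN_t=-N_tA-A'N_t-N_tRN_t-(\kappa^2-1)S,
$$
so that
$$
e^{A't}N_te^{At}\le Q^{-1}-(\kappa^2-1)\int_0^te^{A's}Se^{As}ds.
$$
For $Q$ a large multiple of $Id$, the right side is not positive definite at $t=1$. Thus $Q_t$ explodes by that time.

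If $\kappa=1$ and $A$ is not Hurwitz, take $\pi=0$. Then $Q_t\ge\int_0^te^{As}Re^{A's}ds$, which is unbounded.

Finally, let $\sigma^2=\kappa^2h+\delta^2\ge2\alpha$. Choose a real $w_0\in\Na$ in the eigenline or eigenplane of an eigenvalue with real part $-\alpha$. Then $w_t:=e^{At}w_0$ lies in $\Na$, and $\|w_t\|e^{\alpha t}$ is bounded above and away from zero. Take $\pi_t=\pi^{w_t}$ and $Q=P$, and look for a solution $Q_t=P+m_tw_tw_t'$. For such a matrix,
$$
\tr(SQ_t)=h,\qquad \ricc(Q_t)=m_t\,\partial_t(w_tw_t'),\qquad \frac1{w_t'Q_t^{-1}w_t}=m_t+\frac1{w_t'P^{-1}w_t}.
$$
By (\ref{rank1}), equation (\ref{piricc}) reduces to $\partial_tm_t=\sigma^2\left(m_t+1/(w_t'P^{-1}w_t)\right)$ with $m_0=0$. Hence, for some $c>0$,
$$
\|Q_t-P\|=m_t\|w_t\|^2\ge c\int_0^te^{(\sigma^2-2\alpha)(t-s)}ds\longrightarrow\infty.\qedhere
$$
\end{proof}

These maps do not depend on time, except in the last case when the chosen eigenvalue is not real.

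\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Take $Q=P$. By part (i), $D_t=O(\sigma^2)$ uniformly in $t$ and $\pi$. So (\ref{d2}) gives, with the same uniformity,
\begin{equation}\label{duhamel}
D_t=\int_0^te^{\Ab(t-s)}\,\Gamma_s\,e^{\Ab'(t-s)}ds+O(\sigma^4).
\end{equation}
The first inequality in (\ref{gam}) gives $\Gamma_s\le\sigma^2P+O(\sigma^4)Id$. This proves the upper bound.

For the lower bound, fix $t$ and a unit top eigenvector $v$ of $\Ga$. Put $y_s:=e^{\Ab'(t-s)}v$ and $\pi_s:=\pi^{Py_s}$. Since $Q_s\ge P$, formula (\ref{rank1}) yields
$$
y_s'\Gamma_sy_s\ge\sigma^2\,\frac{(y_s'Py_s)^2}{y_s'PQ_s^{-1}Py_s}\ge\sigma^2\,y_s'Py_s.
$$
Insert this in (\ref{duhamel}) and let $t\to\infty$.
\end{proof}

\section{Kalman-Bucy stochastic flows}\label{s-flows}

Put $Z_t:=\psi^\pi_t-\psi_t$, $\xi_t:=X_t-\psi_t$ and $F_t:=A-K_tS$. Part (i) of Theorem \ref{T3} rests on the orthogonality of the optimal error. For part (ii) we use the inverse covariance as a Lyapunov function, an idea that goes back to \cite{Anderson}; see also \cite{HPS}.

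\begin{proof}[Proof of Theorem \ref{T3}(i)]
The error $X_t-\psi^\pi_t$ solves a linear equation with drift matrix $F_t$ and noise covariance $R+K_tSK_t$. By the first form of (\ref{piricc}), its covariance is $Q_t$. Also $X_t-\psi^\pi_t=\xi_t-Z_t$, where $Z_t$ is $\Fa_t$-measurable and $\xi_t\sim N(0,\phi_t)$ is independent of $\Fa_t$. The vector $Z_t$ is centred and Gaussian, so $Z_t\sim N(0,D_t)$.

Write $\|Z_t\|^2=\sum_i\lambda_i(D_t)\zeta_i^2$ with standard Gaussian variables $\zeta_i$. The moment bounds follow from Minkowski's inequality and $(n/e)^n\le\EE\,\zeta_1^{2n}\le n^n$. Finally,
$$
2\Ent(\eta_t\,|\,\eta^\pi_t)=\log\det(\phi_t^{-1}Q_t)-\tr(Q_t^{-1}D_t)+Z_t'Q_t^{-1}Z_t,
$$
and the last two terms cancel in expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Theorems \ref{T1}(i) and \ref{T2} and by (\ref{gam}), we have $\|Q_t\|\le c$ and $\|\Gamma_t\|+\|D_t\|\le c\gamma^2$ along every path. Thus $F_t$ is bounded, and $G_t:=(\Delta_t+D_t)C'\Sigma^{-1/2}$ satisfies $\|G_t\|\le c\gamma$. Subtracting the two filter equations gives
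$$
dZ_t=F_tZ_t\,dt+G_t\left(\Sigma^{-1/2}C\xi_t\,dt+dV_t\right),\qquad Z_0=0.
$$
Choose a constant $\mu>0$ with $\mu(F_t+F_t')\le R/2$, and put $M_t:=Q_t+\mu Id$. By (\ref{piricc}) there is $\lambda>0$ such that
$$
\partial_tM_t\ge F_tM_t+M_tF_t'+2\lambda M_t.
$$
Equivalently, $\partial_tM_t^{-1}+M_t^{-1}F_t+F_t'M_t^{-1}\le-2\lambda M_t^{-1}$.

For $\pi=id$ this shows that the transition matrices of $A-\phi_tS$ decay like $e^{-\lambda t}$. Given $X_0$, the vector $\xi_t$ is Gaussian with covariance at most $\phi_t$. Therefore
$$
b_t:=\EE\left[\|\xi_t\|^{2n}\,|\,X_0\right]^{1/n}\le c\left(n+e^{-2\lambda t}\|X_0-x\|^2\right).
$$

Put $v_t:=Z_t'M_t^{-1}Z_t$, which is comparable to $\|Z_t\|^2$. The bracket of its martingale part grows at rate at most $c\gamma^2v_t$. It\^o's formula and Young's inequality give
$$
dv_t^n\le n\,v_t^{n-1}\left[-\lambda v_t+c\gamma^2\left(n+\|\xi_t\|^2\right)\right]dt+d(\text{martingale}).
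$$
All conditional moments are finite because the coefficients are bounded. By H\"older's inequality, $f_t:=\EE[v_t^n\,|\,X_0]^{1/n}$ satisfies $\partial_tf_t\le-\lambda f_t+c\gamma^2(n+b_t)$ wherever it is positive. Since $f_0=0$, we get $f_t\le c\gamma^2\left(n+e^{-\lambda t}\|X_0-x\|^2\right)$. The argument used only that the coefficients are adapted and bounded.
\end{proof}

\section{Some applications}

\subsection{Inflation, shrinkage and spectral approximation}

\begin{cor}
Let $(A,C)$ be observable, $Q>0$, $a_0<1$ and $b_0<\infty$. Let $\pi(M)=(1+a)M+N$ with $|a|\le a_0$, $N\in\SB_r$ and $\|N\|\le b_0$. Then
$$
\sup_{t\geq 0}\|\phi^\pi_t(Q)-\phi_t(Q)\|\le c\left(a^2+\|N\|^2\right),
$$
with $c$ independent of $a$ and $N$.
\end{cor}

\begin{proof}
By (\ref{lower}), $Q_t\ge q\,Id$ for some $q>0$ independent of $\pi$. For any $\theta>0$, condition (\ref{class}) holds along the trajectory with
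$$
\kappa^2=(1+\theta)a^2,\qquad \delta^2=(1+1/\theta)\|N\|^2\tr(S)/q.
$$
Choose $\theta$ with $(1+\theta)a_0^2<1$ and apply Theorem \ref{T1}(i) with $\alpha=\infty$.
\end{proof}

This covers combined multiplicative and additive inflation, and shrinkage towards a fixed target without truncation.

\begin{cor}
Let $(A,C)$ be detectable, and put $\kappa_\star:=\min\left(1,\sqrt{2\alpha/h}\right)$. Consider all regularisations with $(1-\kappa)M\le\pi_t(M)\le(1+\kappa)M$. If $\kappa<\kappa_\star$, their flows are bounded and have bias $O(\kappa^2)$. If $(A,C)$ is observable or $S$ has rank one, then some flow is unbounded for every $\kappa>\kappa_\star$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{T1}(i). For $\kappa>1$ use $(1+\kappa)\,id$ as before. It remains to realise (\ref{rank1}) in the present class when $\delta=0$, $S=uu'$ and $u'w=0$. Put $\hat w:=w/\sqrt{w'M^{-1}w}$ and $\hat u:=Mu/\sqrt{u'Mu}$, and take
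$$
\Delta=\kappa\left(\hat w\hat u'+\hat u\hat w'\right),
$$
with the cutoff of Lemma \ref{realise}. The vectors $M^{-1/2}\hat w$ and $M^{-1/2}\hat u$ are orthonormal. So $-\kappa M\le\Delta\le\kappa M$, and $\Delta S\Delta=\kappa^2\tr(SM)\,\hat w\hat w'$ for $M\geq P$. The proof of Theorem \ref{T1}(ii) now applies.
\end{proof}

\subsection{Localisation}\label{s-local}

Let $L\ge0$ be a mask with unit diagonal, and $T(M)=L\odot M$. If $S$ is diagonal, as for pointwise observations with independent noises, then Theorem \ref{T4}(i) applies. Suppose instead that $S=uu'$ and that $u_iu_j\ne0$ for some pair with $L_{ij}<1$. The vector $w=u_je_i-u_ie_j$ lies in $\ker S$, and
$$
u'T(ww')u=2u_i^2u_j^2(1-L_{ij})>0,
$$
so Theorem \ref{T4}(ii) applies. Thus, if all off-diagonal entries of $L$ are below one, mild tapering with a scalar sensor is safe for all observable signals and all priors exactly when the sensor reads a single coordinate. Similarly, the shrinkage target $T(M)=r^{-1}\tr(M)Id$ of \cite{LW} falls under (i) if $S$ is invertible, and under (ii) otherwise.

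\begin{proof}[Proof of Theorem \ref{T4}]
Put $\Ba:=T-id$, so that $\Delta_t=a\Ba(Q_t)$.

For the last assertion of the theorem, let $S=uu'$. The two hypotheses are clearly incompatible. If that of (ii) fails, then $u'T(ww')u=0$ for all $w\perp u$, and $T(ww')u=0$ by positivity. Such matrices $ww'$ span $\{M\in\SB_r:Mu=0\}$, so the hypothesis of (i) holds.

\medskip
\emph{Part (i).} Let $N>0$ solve $\Ab'N+N\Ab=-Id$. The linear map $M\mapsto\Ba(M)S^{1/2}$ vanishes on the kernel of $M\mapsto MS^{1/2}$. Hence there is $k<\infty$ with
$$
\|N^{1/2}\Ba(M)S^{1/2}\|_F\le k\,\|N^{1/2}MS^{1/2}\|_F.
$$
If $a^2k^2\le1/2$, then
\begin{align*}
\partial_t\tr(NQ_t)&\le-\tr Q_t+\tr(NR)+2\tr(NPSQ_t)-\tfrac12\tr(NQ_tSQ_t)\\
&\le-\tr Q_t+\tr(NR)+2\tr(NPSP).
\end{align*}
So $Q_t$ is bounded, uniformly in $a$. It follows that $\Gamma_t\le c_Qa^2R$, and Lemma \ref{scaling} applies.

\medskip
\emph{Part (ii).} We construct an invariant region on which the variance in the direction $w$ grows. Normalise $\|w\|=1$ and write $S=HH'$ with $H$ of full column rank. Since $H'w=0$, the hypothesis gives $\rho\in\,]0,1]$ and $g>0$ such that
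\begin{equation}\label{nondeg}
\|M-ww'\|_F\le\rho\quad\Longrightarrow\quad H'\Ba(M)H\ge g\,Id.
\end{equation}
Pick $A_0$ with $(A_0,C)$ observable, and put $A:=ww'+\beta A_0$. The Kalman rank condition is polynomial in $1/\beta$, so $(A,C)$ is observable for all but finitely many $\beta$. Below, the constants $c_i$ and the $O(\cdot)$ terms are uniform in $a,\beta\in\,]0,1]$.

For the current state $Q$ of the flow, write
$$
q:=w'Qw,\qquad Q^\circ:=Q-q\,ww',\qquad K:=(Q+a\Ba(Q))H,\qquad \Xi:=(Q-a\Ba(Q))H.
$$
The matrices $K_1:=H'K$ and $\Xi_1:=H'\Xi$ are symmetric, and (\ref{piricc}) becomes
\begin{equation}\label{factor}
\partial_tQ=AQ+QA'+R-\tfrac12(K\Xi'+\Xi K').
\end{equation}

\emph{Step 1: control of $\Xi$.} Suppose that
\begin{equation}\label{zone}
aq\ge1,\qquad \|Q^\circ\|_F\le\rho q,\qquad \|\Xi\|_F\le aq\,\min(1,g/\|H\|).
\end{equation}
From $K=\Xi+2a\Ba(Q)H$ and (\ref{nondeg}) we get $\|K\|_F\le c_1aq$ and $K_1\ge gaq\,Id$. Use the inner product with norm
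$$
\|\Xi\|_*^2:=\|\Xi\|_F^2+(c_1/g)^2\|H'\Xi\|_F^2.
$$
Since $H'(K\Xi_1+\Xi K_1)=K_1\Xi_1+\Xi_1K_1$, we have
$$
\langle\Xi,K\Xi_1+\Xi K_1\rangle_*\ge aq\left[g\|\Xi\|_F^2-c_1\|\Xi\|_F\|\Xi_1\|_F+\frac{2c_1^2}{g}\|\Xi_1\|_F^2\right]\ge\frac{gaq}2\,\|\Xi\|_*^2.
$$
Now $w'H=0$ and $QH=(K+\Xi)/2=O(aq)$, so $(AQ+QA'+R)H=O((a+\beta)q)$. Applying the linear map $M\mapsto(M-a\Ba(M))H$ to (\ref{factor}) gives
$$
\partial_t\Xi=-\tfrac12(K\Xi_1+\Xi K_1)+O\left((a+\beta)q+a^2q\|\Xi\|_*\right).
$$
Therefore
$$
\tfrac12\partial_t\|\Xi\|_*^2\le q\,\|\Xi\|_*\left[c_2(a+\beta)-(g/4-c_2a)\,a\,\|\Xi\|_*\right].
$$
If $c_2a\le g/8$, the right side is negative when $\|\Xi\|_*=m:=16c_2(a+\beta)/(ga)$.

\emph{Step 2: the invariant region.} Let
$$
\Omega:=\{Q\,:\,q\ge q_0,\ \|Q^\circ\|_F\le\rho q,\ \|\Xi\|_*\le m\},
$$
where $q_0\ge1$, depending on $a$ and $\beta$, is so large that (\ref{zone}) holds on $\Omega$. On this set $K\Xi'=O((a+\beta)q)$. So (\ref{factor}) reads
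$$
\partial_tQ=ww'Q+Qww'+\Theta,\qquad \|\Theta\|_F\le c_3(a+\beta)q.
$$
Fix an admissible $\beta$ and $a_0$ with $c_3(a_0+\beta)<\rho/2$ and $c_2a_0\le g/8$. Then $3q/2\le\partial_tq\le5q/2$ on $\Omega$, and
$$
\partial_tQ^\circ=ww'Q^\circ+Q^\circ ww'+\Theta-(w'\Theta w)ww'.
$$
Since $w'Q^\circ w=0$, we have $2\|Q^\circ w\|^2\le\|Q^\circ\|_F^2$. Hence, on the face $\|Q^\circ\|_F=\rho q$,
$$
\partial_t\|Q^\circ\|_F\le\rho q+\|\Theta\|_F<\tfrac32\rho q\le\rho\,\partial_tq.
$$
The drift points strictly inwards on all three faces of $\Omega$. A solution started in $\Omega$ therefore stays there, exists for all times, and has $q\ge e^t$.

\emph{Step 3: an initial condition.} Let $J$ be the orthogonal projector onto $\ker S$, and $\theta:=\rho/(2\sqrt r)$. For small $a$ the linear equation
$$
M=ww'+\theta J+a\left[\Ba(M)-J\Ba(M)J\right]
$$
has a solution $M=ww'+\theta J+O(a)$. It satisfies $(M-a\Ba(M))H=0$, $w'Mw=1+\theta$ and $\|M-ww'\|_F\le\rho$.

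By (\ref{nondeg}), $H'MH=aH'\Ba(M)H\ge ag\,Id$. The block of $M$ on $\ker S$ is at least $\theta\,Id$, and the off-diagonal block is $O(a)$. The Schur complement is thus at least $(\theta-O(a))Id$. After decreasing $a_0$ we have $M>0$, and $Q=q_0M$ lies in $\Omega$.
\end{proof}

This divergence requires a large prior. For a fixed prior, the bias of any Lipschitz regularisation is quadratic in what it discards from the exact flow. For projections, this does not need the algebraic compatibility with $(A,R,S)$ assumed in \cite[Theorem 3]{BDP}.

\begin{prop}
Let $(A,C)$ be detectable, and let $\pi$ be independent of time, with $\pi-id$ Lipschitz of constant $\Lambda$. Put
$$
b:=\sup_{t\geq0}\|\pi(\phi_t)-\phi_t\|,\qquad g:=\|S\|\|R^{-1}\|\sup_{t\geq0}\|\phi_t\|.
$$
If $4g\Lambda b<1$, then $\sup_t\|\phi^\pi_t(Q)-\phi_t(Q)\|\le4gb^2$.
\end{prop}

\begin{proof}
If $b=0$, then $\phi_t$ solves (\ref{piricc}) and uniqueness applies. Otherwise put $d_t:=\sup_{s\le t}\|D_s\|$. On $[0,t]$ we have $\|\Delta_s\|\le b+\Lambda d_t$, so Lemma \ref{scaling} gives $d_t\le g(b+\Lambda d_t)^2$. This inequality fails at $d_t=4gb^2$. Since $d_t$ is continuous and $d_0=0$, that value is never reached.
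\end{proof}

\end{document}
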